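\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\oK}{\overline{K}}
\newcommand{\opsi}{\boldsymbol{\psi}}
\newcommand{\hqed}{\hfill\qed}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
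\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title{On Torsors and Primitive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Agboola and Burns
which identifies the torsors of a finite, flat, commutative group
scheme with the primitive classes in a quotient of a relative
algebraic $K$-group. The proof uses linear duality and faithfully flat
descent, and it needs no hypothesis in residue characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite, flat, commutative group scheme over a Dedekind
domain $R$, and let $G^*=\Spec(\A)$ be its Cartier dual. The
$\A$-module structure of a $G$-torsor is measured by the class
invariant homomorphism
\[
\psi: H^1(\Spec(R),G)\to \Pic(G^*)
\]
of W. Waterhouse \cite{W}. This map need not be injective. When $R$ is
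the ring of integers of a number field, A. Agboola and D. Burns
\cite{AB} lifted it to a map
\[
\opsi: H^1(\Spec(R),G)\to \oK_0(\A,R^c)
\]
with values in a quotient of a relative algebraic $K$-group. Their
main result on torsors \cite[Theorems 6.8 and 6.10]{AB} says that
$\opsi$ is an injective homomorphism, that its values are primitive,
and that every primitive class is a value provided that no geometric
fibre of $G$ in characteristic $2$ has a composition factor of
local-local type.

The proof in \cite{AB} begins with an idelic description of the
relative $K$-group. Injectivity is deduced from the classification of
torsors by reduced resolvends, which is due to L. McCulloh \cite{Mc}
and N. Byott \cite{By}. The image is then found by comparing two exact
sequences. This requires a description of the kernel of $\psi$, a
characterisation of reduced resolvends as primitive elements, and
Agboola's theorem \cite{A} that the primitive classes of $\Pic(G^*)$
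lie in the image of $\psi$. The hypothesis at $2$ comes from this last
theorem.

The purpose of this paper is to give a direct proof which uses none of
these results. We show that \emph{$\opsi$ is an isomorphism onto the
group of primitive classes for every $G$ and every Dedekind domain
$R$} (see Theorem \ref{T:main}). In particular, the hypothesis at $2$
may be dropped.

The idea is as follows. A class in the relative $K$-group is the same
thing as an invertible $\A$-lattice $L$ in $\A\otimes_R R^c$. Applying
the counit shows that the class of $L$ is primitive precisely when $L$
is a coalgebra over $R$ under the comultiplication and counit of
$\A\otimes_R R^c$. This says that the dual lattice is a subalgebra of
$\mathcal O_G\otimes_R R^c$, and the spectrum of this subalgebra is
the required torsor.

The construction of a torsor by dualising an invertible module with a
comultiplication is due to S. Chase \cite[proof of Theorem
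16.14]{CS}. It is made explicit by P. Bruin in \cite[\S4]{Br}, and
such modules are studied as Galois coobjects by S. Caenepeel in
\cite{Ca}. The interpretation of the relative $K$-group by invertible
modules is noted in \cite[Remark 3.3]{AB} (see also \cite{SW} for
general ring extensions). What we add is the observation that a
lattice with primitive class \emph{inherits} its comultiplication from
the ambient Hopf algebra, so that there is nothing to choose and no
obstruction to overcome. We prove the cases that we need of both
Chase's construction and the interpretation by invertible modules.

The paper is arranged as follows. In \S\ref{S:forms} we collect some
linear algebra, and in \S\ref{S:ktheory} we translate relative
$K$-groups into lattices. The theorem is stated and proved in
\S\ref{S:torsors}. There we also show that replacing $R^c$ by its
field of fractions gives no further primitive classes, and we recover
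as a corollary the two results on reduced resolvends mentioned above.
We do not discuss the parts of \cite{AB} that concern metrised modules
and tame extensions.
\medskip

\noindent{\bf Notation.}
Throughout, $R$ is a Dedekind domain of any characteristic, or a
field, and $F$ is its field of fractions. We fix an algebraic closure
$F^c$ of $F$, and $R^c$ denotes the integral closure of $R$ in $F^c$.
The letter $\Lambda$ stands for either $R^c$ or $F^c$.

Unadorned tensor products are over $R$. For an $R$-module $M$ we set
$M_\Lambda:=M\otimes\Lambda$ and $M^\vee:=\Hom_R(M,R)$. A linear map
and its extension of scalars are denoted by the same symbol. A module
is \emph{invertible} if it is finitely generated and projective of
rank one. \hqed

\section{Forms and lattices} \label{S:forms}

\subsection{Forms}
The ring $R^c$ is torsion-free and integral over $R$, and so it is
faithfully flat over $R$. We shall use the standard fact that being
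finitely generated and projective, being invertible, and being an
isomorphism are properties that can be checked after a faithfully flat
extension of scalars.

\begin{definition}
Let $V$ be a finitely generated projective $R^c$-module. A \emph{form}
of $V$ is an $R$-submodule $M\subseteq V$ for which the natural map
$M_{R^c}\to V$ is bijective. \hqed
\end{definition}

A form is finitely generated and projective over $R$. Hence, if $M$
and $N$ are forms of $V$ and $W$, then $M\otimes N$ is a form of
$V\otimes_{R^c}W$, and
\[
M^\vee=\{f\in\Hom_{R^c}(V,R^c) : f(M)\subseteq R\}
\]
is a form of the dual of $V$. Moreover $M^{\vee\vee}=M$ and
$(M\otimes N)^\vee=M^\vee\otimes N^\vee$.

\begin{lemma} \label{L:forms}
Let $M$ and $N$ be forms of $V$ and $W$ respectively.

(i) If $V=W$ and $M\subseteq N$, then $M=N$.

(ii) An $R^c$-linear map $V\to W$ carries $M$ into $N$ if and only if
its transpose carries $N^\vee$ into $M^\vee$.
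\end{lemma}

\begin{proof}
In (i) we have $(N/M)_{R^c}=0$, and so $N/M=0$. In (ii), necessity is
clear, and sufficiency follows by transposing a second time.
\end{proof}

\subsection{Invertible lattices}
Let $\A$ be a finite, flat, commutative $R$-algebra.

\begin{definition}
We write $I(\A,\Lambda)$ for the set of invertible $\A$-submodules
$L\subseteq\A_\Lambda$ for which $L_\Lambda\to\A_\Lambda$ is
bijective, and we call its elements \emph{lattices}. \hqed
\end{definition}

Consider pairs $(\cL,\xi)$ in which $\cL$ is an invertible $\A$-module
and $\xi:\cL_\Lambda\to\A_\Lambda$ is an isomorphism of
$\A_\Lambda$-modules. Since $\cL$ is flat over $R$, it embeds in
$\cL_\Lambda$. The rule $(\cL,\xi)\mapsto\xi(\cL)$ therefore
identifies isomorphism classes of pairs with lattices. It turns tensor
products of pairs into products of submodules, and so $I(\A,\Lambda)$
is an abelian group with identity $\A$. Extension of scalars along a
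homomorphism $f:\A\to\A'$ of finite, flat, commutative $R$-algebras
becomes the homomorphism
\[
f_*:I(\A,\Lambda)\to I(\A',\Lambda);\qquad L\mapsto f(L)\A'.
\]

Plainly $I(\A,R^c)$ is a subgroup of $I(\A,F^c)$. As $\A_{R^c}$ is
faithfully flat over $\A$, an $\A$-stable form of $\A_{R^c}$ is
automatically invertible. Thus
\begin{equation} \label{E:stable}
I(\A,R^c)=\{\text{$\A$-stable forms of $\A_{R^c}$}\}.
\end{equation}

\section{Relative algebraic $K$-theory} \label{S:ktheory}

Let $\A$ be as above. The group $K_0(\A,\Lambda)$ is generated by the
isomorphism classes $[P,Q;\lambda]$ of triples in which $P$ and $Q$
are finitely generated projective $\A$-modules and
$\lambda:P_\Lambda\to Q_\Lambda$ is an isomorphism of
$\A_\Lambda$-modules. The relations are additivity in short exact
sequences of triples, and
\[
[P,Q;\lambda]+[Q,T;\lambda']=[P,T;\lambda'\circ\lambda]
\]
(see \cite[Chapter 15]{Sw}). In particular $[P,P;1]=0$ and
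$-[P,Q;\lambda]=[Q,P;\lambda^{-1}]$, and so every element is the class
of a single triple.

A triple gives a pair $(\cL,\xi)$, with
$\cL=\det P\otimes_\A(\det Q)^{-1}$ and with $\xi$ induced by
$\det\lambda$. Locally on $\Spec(\A)$, the corresponding lattice is
generated by the determinant of the matrix of $\lambda$ with respect
to bases of $P$ and $Q$. The relations are therefore respected, and we
obtain a homomorphism
\[
\det:K_0(\A,\Lambda)\to I(\A,\Lambda)
\]
which is natural in $\A$ and in $\Lambda$.

\begin{proposition} \label{P:det}
The map $\det:K_0(\A,F^c)\to I(\A,F^c)$ is an isomorphism. It carries
the image of $K_0(\A,R^c)$ onto $I(\A,R^c)$.
\end{proposition}

\begin{proof}
Since $\det[\cL,\A;\xi]=\xi(\cL)$, the map $\det$ is surjective for
both choices of $\Lambda$. It remains to show that an element
$z=[P,Q;\lambda]$ of $K_0(\A,F^c)$ with $\det z=\A$ is zero.

The modules $P$ and $Q$ have isomorphic determinants. They also have
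the same rank on each connected component of $\Spec(\A)$, because
$\A\to\A_{F^c}$ is injective. By Serre's splitting theorem, finitely
generated projective modules over a commutative noetherian ring of
dimension at most one are classified by rank and determinant (see
\cite[Chapter I, \S\S2--3]{We}). Hence $P\simeq Q$. After adding a
class $[P',P';1]=0$, we may assume that $P=Q=\A^n$ with $n\geq3$.

The map $\lambda\mapsto[\A^n,\A^n;\lambda]$ is a homomorphism from
$\GL_n(\A_{F^c})$ to an abelian group. As $\A_{F^c}$ is a finite
product of local rings, row reduction shows that $\SL_n(\A_{F^c})$ is
generated by elementary matrices, and these are commutators. It
follows that $z=[\A,\A;u]$ with $u=\det\lambda$. Finally
$u\A=\det z=\A$, so that $u\in\A^\times$ and $z=[\A,\A;1]=0$.
\end{proof}

\section{Torsors} \label{S:torsors}

Let $G=\Spec(\B)$ be a finite, flat, commutative group scheme over
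$R$. From now on $\A=\B^\vee$ is the dual Hopf algebra, with
comultiplication $\Delta$ and counit $\varepsilon$. We identify each
point of $\Gamma:=G(R^c)=G(F^c)$ with evaluation at that point, so
that
\begin{equation} \label{E:Gamma}
\Gamma=\{\gamma\in\A_{R^c}^\times : \Delta(\gamma)=\gamma\otimes\gamma\}.
\end{equation}
Note that $\varepsilon(\gamma)=1$ for all $\gamma\in\Gamma$.

\subsection{Class invariant maps}
We first recall the target of $\opsi$.

\begin{definition}
Let $\oK_0(\A,F^c)$ be the quotient of $K_0(\A,F^c)$ by the subgroup
of classes $[\A,\A;\gamma]$ with $\gamma\in\Gamma$, and let
$\oK_0(\A,R^c)$ be the image of $K_0(\A,R^c)$ in this quotient. (In
\cite[Definition 6.6]{AB} the same quotient is written in idelic
coordinates, in which $[\A,\A;\gamma]$ is the pair $(1,\gamma)$.)

These groups are functors of the Hopf algebra $\A$. Define
$i_1,i_2:\A\to\A\otimes\A$ by $i_1(a)=a\otimes1$ and
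$i_2(a)=1\otimes a$. An element $z$ of $\oK_0(\A,\Lambda)$ is
\emph{primitive} if $\Delta_*z=i_{1*}z+i_{2*}z$ in
$\oK_0(\A\otimes\A,\Lambda)$. The primitive elements form a subgroup
$P\oK_0(\A,\Lambda)$. \hqed
\end{definition}

We use Proposition \ref{P:det} to identify $\oK_0(\A,\Lambda)$ with
the group $I(\A,\Lambda)/\Gamma$ of $\Gamma$-orbits of lattices. For a
lattice $L$, the flat $R$-module $L\otimes L$ embeds in
$(\A\otimes\A)_\Lambda$, with image $(i_{1*}L)(i_{2*}L)$. Since
$\A\otimes\A$ corresponds to $G\times G$, the class of $L$ is
primitive if and only if
\begin{equation} \label{E:primitive}
\Delta_*L=(g\otimes h)(L\otimes L)\quad\text{for some $g,h\in\Gamma$.}
\end{equation}

We next recall the map itself. The elements of $H^1(\Spec(R),G)$ are
the isomorphism classes of $G$-torsors $\pi:X\to\Spec(R)$ for the flat
topology, and the group law is the contracted product. We have
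$X=\Spec(\fC)$, where $\fC$ is finite and faithfully flat over $R$.
The coaction $\fC\to\fC\otimes\B$ makes $\fC$, and hence $\fC^\vee$,
into an $\A$-module. For the trivial torsor, this gives the regular
action of $\A$ on $\B^\vee=\A$.

The set $X(R^c)=X(F^c)$ is non-empty, and $\Gamma$ acts on it simply
transitively. We call $(X,x)$, with $x\in X(R^c)$, a \emph{pointed
torsor}. To give $x$ is to give an equivariant isomorphism
$G_{R^c}\to X_{R^c}$, namely $g\mapsto xg$. This isomorphism induces
mutually transpose isomorphisms of $\A_{R^c}$-modules
\begin{equation} \label{E:split}
\fC_{R^c}\xrightarrow{\sim}\B_{R^c},\qquad
\A_{R^c}\xrightarrow{\sim}(\fC^\vee)_{R^c}.
\end{equation}
The second of these sends $1$ to the evaluation map $e_x$. It
therefore identifies $\fC^\vee$ with
\[
L(X,x):=\{a\in\A_{R^c} : ae_x\in\fC^\vee\},
\]
which belongs to $I(\A,R^c)$ by \eqref{E:stable}. Since
$e_{x\gamma}=\gamma e_x$, we have
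\begin{equation} \label{E:change}
L(X,x\gamma)=\gamma^{-1}L(X,x)\qquad(\gamma\in\Gamma).
\end{equation}

Waterhouse's line bundle is
$\cL_\pi=\fC\otimes_\A\B^{-1}=\Hom_\A(\B,\fC)$ (see \cite[\S4]{W} and
\cite[Remark 2.4]{AB}). The \emph{splitting isomorphism}
$\xi_\pi:(\cL_\pi)_{R^c}\to\End_{\A_{R^c}}(\B_{R^c})=\A_{R^c}$ is
induced by \eqref{E:split}, and $\opsi(\pi)$ is defined to be the
class of $[\cL_\pi,\A;\xi_\pi]$ in $\oK_0(\A,R^c)$. Transposition
identifies $\cL_\pi$ with $\Hom_\A(\fC^\vee,\A)$, compatibly with
\eqref{E:split}. Hence $\xi_\pi(\cL_\pi)=L(X,x)^{-1}$, that is,
\begin{equation} \label{E:psi}
\opsi(\pi)=L(X,x)^{-1}\bmod\Gamma.
\end{equation}
By \eqref{E:change}, this does not depend on $x$.

\begin{theorem} \label{T:main}
For every finite, flat, commutative group scheme $G$ over $R$, the map
\[
\opsi:H^1(\Spec(R),G)\to\oK_0(\A,R^c)
\]
is an injective group homomorphism with image $P\oK_0(\A,R^c)$.
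\end{theorem}

\subsection{Primitive lattices}
We shall show that primitive classes and torsors are both described by
the conditions
\begin{equation} \label{E:coalgebra}
\Delta(L)\subseteq L\otimes L,\qquad \varepsilon(L)\subseteq R.
\end{equation}

\begin{lemma} \label{L:primitive}
(i) If the class of $L\in I(\A,F^c)$ is primitive, then
$\Delta_*L=L\otimes L$ and $\varepsilon(L)=R$. In particular $L$
satisfies \eqref{E:coalgebra}.

(ii) If $L\in I(\A,R^c)$ satisfies \eqref{E:coalgebra}, then its class
is primitive.
\end{lemma}

\begin{proof}
(i) Applying $(\varepsilon\otimes\varepsilon)_*$ to
\eqref{E:primitive} gives $\varepsilon(L)=\varepsilon(L)^2$ in the
group $I(R,F^c)$, and so $\varepsilon(L)=R$. Applying
$(\id\otimes\varepsilon)_*$ and $(\varepsilon\otimes\id)_*$ to
\eqref{E:primitive} now gives $L=gL$ and $L=hL$. Hence
$\Delta_*L=gL\otimes hL=L\otimes L$.

(ii) We have $\Delta_*L\subseteq L\otimes L$. Both sides are forms of
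$(\A\otimes\A)_{R^c}$, and so they are equal by Lemma
\ref{L:forms}(i).
\end{proof}

\begin{lemma} \label{L:torsors}
The map $(X,x)\mapsto L(X,x)$ is a bijection from the set of
isomorphism classes of pointed torsors to the set of $L\in I(\A,R^c)$
that satisfy \eqref{E:coalgebra}.
\end{lemma}

\begin{proof}
The multiplication, the unit and the $\A$-action on $\B_{R^c}$ are the
transposes of $\Delta$, $\varepsilon$ and the $\A$-action on
$\A_{R^c}$. By \eqref{E:stable} and Lemma \ref{L:forms}(ii), the map
$L\mapsto L^\vee$ is therefore a bijection from the lattices in
question to the $\A$-stable forms of $\B_{R^c}$ that are
$R$-subalgebras. A pointed torsor gives such a subalgebra, namely the
image of its coordinate ring under \eqref{E:split}, and this image is
$L(X,x)^\vee$.

Conversely, let $\fC\subseteq\B_{R^c}$ be such a subalgebra, and set
$X=\Spec(\fC)$. Let $\sum_j a_j\otimes b_j\in\A\otimes\B=\End_R(\B)$
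be the identity map. Translation by $G$ on $G_{R^c}$ is given by the
coaction
\[
\B_{R^c}\to\B_{R^c}\otimes\B;\qquad c\mapsto\sum_j(a_jc)\otimes b_j.
\]
Since $\fC$ is $\A$-stable, this restricts to a coaction
$\fC\to\fC\otimes\B$. Thus $G$ acts on the finite, flat $R$-scheme
$X$, and the equality $\fC_{R^c}=\B_{R^c}$ gives an equivariant
isomorphism $G_{R^c}\to X_{R^c}$. It follows by faithful flatness that
$X\to\Spec(R)$ is surjective and that the map $X\times G\to X\times X$,
$(y,g)\mapsto(y,yg)$, is an isomorphism. Hence $X$ is a torsor, and it
is pointed by the image of the identity of $G_{R^c}$.

For this pointed torsor, the first map of \eqref{E:split} restricts to
the given inclusion of $\fC$. On the other hand, any pointed torsor is
recovered from its subalgebra, because \eqref{E:split} respects
multiplication, coactions and base points. The two constructions are
therefore mutually inverse.
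\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:change}, the lattices $L(X,x)$ attached to a fixed torsor
$X$ form a single $\Gamma$-orbit. Lemmas \ref{L:primitive} and
\ref{L:torsors} therefore show that $X\mapsto L(X,x)\bmod\Gamma$ is a
bijection from $H^1(\Spec(R),G)$ to $P\oK_0(\A,R^c)$. In view of
\eqref{E:psi}, it remains to show that this bijection is a
homomorphism.

Let $(X,x)$ and $(X',x')$ be pointed torsors, with coordinate rings
$\fC$ and $\fC'$, and let $X''=\Spec(\fC'')$ be their contracted
product. The canonical morphism $\mu:X\times X'\to X''$ satisfies
$\mu(xg,x'g')=x''gg'$, where $x''=\mu(x,x')$. The three base points
thus identify $\mu$, over $R^c$, with the group law of $G$. Hence they
identify the map $\fC^\vee\otimes(\fC')^\vee\to(\fC'')^\vee$ induced by
$\mu$ with a restriction of the multiplication of $\A_{R^c}$. This
gives
\[
L(X,x)\,L(X',x')\subseteq L(X'',x''),
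\]
and equality holds by Lemma \ref{L:forms}(i).
\end{proof}

\begin{remark}
If $\cL$ only represents a primitive class of $\Pic(G^*)$, then there
is an isomorphism $\Delta_*\cL\simeq\cL\otimes\cL$, but no preferred
one. To obtain a torsor one has to choose it to be coassociative and
cocommutative, and this is a cohomological problem (compare \cite{Ca}
and \cite[\S3]{Br}). For a lattice the isomorphism is an equality
inside $(\A\otimes\A)_{F^c}$, and both properties are inherited from
$\Delta$. This is why the theorem of \cite{A} is not needed here. Our
argument does not reprove that theorem, nor does it remove the
hypothesis at $2$ from it. \hqed
\end{remark}

The same method shows that primitive classes are automatically
integral.

\begin{proposition} \label{P:integral}
We have $P\oK_0(\A,F^c)=P\oK_0(\A,R^c)$. Hence $\opsi$ is also an
isomorphism from $H^1(\Spec(R),G)$ to $P\oK_0(\A,F^c)$.
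\end{proposition}

\begin{proof}
Suppose that the class of $L\in I(\A,F^c)$ is primitive. By Lemma
\ref{L:primitive}(i), the finitely generated $R$-module
$L^\vee=\{f\in\B_{F^c}: f(L)\subseteq R\}$ is a subalgebra of
$\B_{F^c}$. Its elements are therefore integral over $R$, and so the
algebra homomorphism $f\mapsto f(1)$ maps it into $R^c$. If
$\sum_j l_j\otimes f_j\in L\otimes L^\vee$ is the identity map of $L$,
then $1=\sum_j f_j(1)l_j\in R^cL$. Hence $\A_{R^c}\subseteq R^cL$.

The class of $L^{-1}$ is also primitive, and so
$\A_{R^c}\subseteq R^cL^{-1}$. Multiplying by $L$ gives
$R^cL\subseteq\A_{R^c}$. Since $L_{R^c}\to L_{F^c}$ is injective, it
follows that $L\in I(\A,R^c)$.
\end{proof}

\begin{examples}
(i) Let $G=\mu_n$, so that $\A=\Map(\bZ/n\bZ,R)$. An element of
$I(\A,F^c)$ is a family $(J_i)_{i\in\bZ/n\bZ}$ in $I(R,F^c)$, and its
class is primitive if and only if $J_{i+j}=J_iJ_j$ for all $i,j$. We
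recover Kummer theory in the form
\[
H^1(\Spec(R),\mu_n)\simeq\{J\in I(R,F^c):J^n=R\}/\mu_n(F^c).
\]

(ii) Let $R=\bZ[\sqrt2]$ and $\B=R[t]/(t^2-\sqrt2\,t)$, with
comultiplication $t\mapsto t\otimes1+1\otimes t-\sqrt2\,t\otimes t$.
The fibre of $G$ at $(\sqrt2)$ is $\alpha_2$, which is of local-local
type. This group scheme is covered by Theorem \ref{T:main}, but not by
\cite[Theorem 6.10(ii)]{AB}. \hqed
\end{examples}

\subsection{Reduced resolvends}
Suppose finally that $R$ is local (possibly a field) and that $F$ is
perfect. Set $\Omega_F=\Gal(F^c/F)$, and define
\begin{align*}
\bH(\A)&:=\{u\in\A_{R^c}^\times : u^\omega u^{-1}\in\Gamma
\text{ for all }\omega\in\Omega_F\},\\
H(\A)&:=\bH(\A)/(\Gamma\cdot\A^\times).
\end{align*}
The rings $\A$ and $\A\otimes\A$ are now semilocal, and so their
invertible modules are free. A \emph{resolvend} of a torsor $\pi$ is
the image under $\xi_\pi$ of a generator of $\cL_\pi$. The first
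assertion below is \cite[Theorem 6.4]{AB} when $R=F$. The second is
the theorem of McCulloh \cite{Mc} and Byott \cite{By}.

\begin{corollary}
The group $H(\A)$ is the subgroup of primitive elements of
$\A_{R^c}^\times/(\Gamma\cdot\A^\times)$. Sending a torsor to the
class of a resolvend gives an isomorphism
$H^1(\Spec(R),G)\simeq H(\A)$.
\end{corollary}

\begin{proof}
The map $u\mapsto u\A$ identifies
$\A_{R^c}^\times/(\Gamma\cdot\A^\times)$ with $\oK_0(\A,R^c)$,
functorially in $\A$, and it takes a resolvend of $\pi$ to
$\opsi(\pi)$. By Theorem \ref{T:main}, it suffices to prove the first
assertion.

As in \cite{AB}, consider $d(u):=\Delta(u)(u\otimes u)^{-1}$ for
$u\in\A_{R^c}^\times$. The map $d$ is an $\Omega_F$-equivariant
homomorphism, and its kernel is $\Gamma$ by \eqref{E:Gamma}. By
\eqref{E:primitive} and Lemma \ref{L:primitive}(i), the class of $u$
is primitive if and only if $d(u)\in(\A\otimes\A)^\times$. Since
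$\A\otimes\A$ is free over $R$ and $(R^c)^{\Omega_F}=R$, this holds if
and only if $d(u)$ is fixed by $\Omega_F$. The last condition says
that $d(u^\omega u^{-1})=1$ for all $\omega$, that is, that
$u\in\bH(\A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Agboola, \emph{On primitive and realisable classes},
Compositio Math. 126 (2001), 113--122.

\bibitem{AB} A. Agboola, D. Burns, \emph{On twisted forms and relative
algebraic $K$-theory}, Proc. London Math. Soc. (3) 92 (2006), 1--28;
arXiv:math/0403200. Numbering refers to the version of March 23, 2005.

\bibitem{Br} P. Bruin, \emph{Extensions and torsors for finite group
schemes}, arXiv:2207.11289.

\bibitem{By} N. P. Byott, \emph{Tame realisable classes over Hopf
orders}, J. Algebra 201 (1998), 284--316.

\bibitem{Ca} S. Caenepeel, \emph{Harrison cocycles and the group of
Galois coobjects}, S\'eminaires et Congr\`es 2, Soc. Math. France
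(1997), 83--101.

\bibitem{CS} S. U. Chase, M. E. Sweedler, \emph{Hopf algebras and
Galois theory}, Lecture Notes in Mathematics 97, Springer, 1969.

\bibitem{Mc} L. R. McCulloh, \emph{Galois module structure of abelian
extensions}, J. reine angew. Math. 375/376 (1987), 259--306.

\bibitem{SW} V. Sadhu, C. Weibel, \emph{Relative Cartier divisors and
$K$-theory}, arXiv:1604.05951.

\bibitem{Sw} R. G. Swan, \emph{Algebraic $K$-theory}, Lecture Notes in
Mathematics 76, Springer, 1968.

\bibitem{W} W. C. Waterhouse, \emph{Principal homogeneous spaces and
group scheme extensions}, Trans. Amer. Math. Soc. 153 (1971),
181--189.

\bibitem{We} C. A. Weibel, \emph{The $K$-book}, Graduate Studies in
Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
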